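\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,microtype,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{stepone*}{Step 1}
\newtheorem*{steptwo*}{Step 2}
\theoremstyle{definition}
\newtheorem*{assumption*}{Assumption (H)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ord}{O}

\begin{document}
\title[Jaynes--Cummings type models: a short proof]{Large eigenvalues of Jaynes--Cummings type models:\\ a short proof}
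\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B36; Secondary 47A55, 47A75, 81Q10}
\keywords{Jacobi matrices, Jaynes--Cummings model, quantum Rabi model, eigenvalue asymptotics, Hellmann--Feynman formula}

\begin{abstract}
We give a short proof of the asymptotic formula of Boutet de Monvel and Zielinski for the large eigenvalues of Jacobi matrices of Jaynes--Cummings type. It combines the Hellmann--Feynman formula with the estimate of a single oscillatory integral. The periodic modulation of the diagonal may have any size, and the remainder has no logarithmic factor.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Jaynes--Cummings model}

Given real sequences $(d(k))_{k\geq1}$ and $(a(k))_{k\geq1}$, consider the Jacobi operator
\begin{equation}\label{J}
(Jx)(k)=d(k)x(k)+a(k)x(k+1)+a(k-1)x(k-1),\qquad k\geq1,
\end{equation}
where $a(0)=x(0)=0$, with domain $\Dom\coloneqq\{x\in l^2(\N^*):\sum_k k^2\abs{x(k)}^2<\infty\}$. For the entries studied here, $J$ is self-adjoint and bounded from below, and its spectrum consists of simple eigenvalues $\lambda_1(J)<\lambda_2(J)<\cdots$ tending to infinity (see Section~\ref{sec:def}).

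The basic example comes from quantum optics. The Hamiltonian of the Jaynes--Cummings model without the rotating-wave approximation, also called the quantum Rabi model, splits after normalization into two operators of the following form \cite{Tur}.

\begin{theorem}[Jaynes--Cummings model]\label{thm:JC}
Let $d(k)=k+(-1)^k\rho$ and $a(k)=a_1k^{1/2}$, with $\rho\in\R$ and $a_1>0$. Then, as $n\to\infty$,
\begin{equation}\label{E0}
\lambda_n(J)=n-a_1^2+\ord(n^{-1/4}).
\end{equation}
\end{theorem}

This is a special case of Theorem~\ref{thm:main} below, which contains the main theorem of A.~Boutet de Monvel and L.~Zielinski \cite[Theorem 1.2]{BZ17}. The purpose of this paper is to prove that theorem by a short and direct argument.

\subsection{Known results and methods}\label{sec:known}

\subsubsection*{Asymptotics by explicit diagonalization}
E.~A.~Yanovich \cite{Yan} proved \eqref{E0} for every $\rho$ with the remainder $\ord(n^{-1/16})$. His proof starts from the eigenvectors for $\rho=0$, which are given by Laguerre polynomials, and applies a perturbation theorem derived from the work of J.~Janas and S.~Naboko \cite{JN}. That theorem is refined in \cite{Ian}. The explicit formulas are specific to $a(k)=a_1k^{1/2}$.

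\subsubsection*{Asymptotics by trace estimates}
Boutet de Monvel and Zielinski treated diagonals $d(k)=k+v(k)$, with $v$ of period $N$ and mean $\av{v}$, and off-diagonal entries of order $k^\gamma$. They considered $0<\gamma<\frac12$ in \cite{BZ14} and $0<\gamma\leq\frac12$ in \cite{BZ17}. The latter paper proves formula \eqref{E} below with the remainder $\ord(n^{-\gamma/2}\ln n)$, provided that
\begin{equation}\label{small}
\max_k\abs{v(k)-\av{v}}<
\begin{cases}
1/2&\text{for }N=2,\\
1/(\pi\sqrt N)&\text{for }N\geq3.
\end{cases}
\end{equation}
The proof conjugates a cut-off version of $J$ by a unitary operator, which is approximated within a calculus of Fourier integral type. It then estimates a growing number of terms of a Dyson series to obtain a trace estimate, and recovers the individual eigenvalues from the traces by means of \eqref{small}.

Building on this analysis, the same authors found the next term of the expansion in \cite{BZ21}. It oscillates with amplitude of order $n^{-\gamma/2}$. Their result removes the logarithm under \eqref{small}. It also implies Theorem~\ref{thm:JC} for all $\rho$, and shows that the exponent in \eqref{E0} is optimal when $\rho\neq0$.

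\subsubsection*{Variation of eigenvalues}
We shall instead integrate the derivative of one eigenvalue along a path of operators. This device is classical: J.~P\"oschel and E.~Trubowitz \cite[Chapter 2]{PT} use it for the asymptotics of Sturm--Liouville eigenvalues. The Hellmann--Feynman formula for the derivative is a standard tool for zeros of orthogonal polynomials \cite{Ism}. In the Rabi model, M.~T.~Batchelor and Z.-M.~Li \cite[Section 4]{BL} use it to get $\abs{\partial_\rho\lambda_n}<1$. Our task is to show that this derivative is small for large $n$, without computing the eigenvectors.

\subsection{Jaynes--Cummings type models}

From now on $d(k)=k+v(k)$, where $v\colon\N^*\to\R$ has period $N\geq1$ and mean $\av{v}\coloneqq\frac1N\sum_{k=1}^Nv(k)$. We write $\delta g(k)\coloneqq g(k+1)-g(k)$.

\begin{assumption*}
There are constants $0<\gamma\leq\frac12$ and $c_0,C_0>0$ such that, for all $k\geq1$,
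\[
c_0k^\gamma\leq a(k)\leq C_0k^\gamma,\qquad
\abs{\delta a(k)}\leq C_0k^{\gamma-1},\qquad
\abs{\delta^2a(k)}\leq C_0k^{\gamma-2}.
\]
\end{assumption*}

\begin{theorem}[Jaynes--Cummings type model]\label{thm:main}
Let $J$ be given by \eqref{J}, where $d(k)=k+v(k)$ with $v$ real and periodic, and where $a$ satisfies \textup{(H)}. Then, as $n\to\infty$,
\begin{equation}\label{E}
\lambda_n(J)=n+\av{v}+a(n-1)^2-a(n)^2+\ord(n^{-\gamma/2}).
\end{equation}
\end{theorem}

\begin{remark*}
Assumption (H) is hypothesis (H2) of \cite{BZ17}. The other hypothesis of that paper, namely \eqref{small}, is not needed. In this generality its removal appears to be new. We do not derive the oscillating term of \cite{BZ21}.
\end{remark*}

\begin{proof}[Proof of Theorem~\ref{thm:main}$\implies$Theorem~\ref{thm:JC}]
The sequence $(-1)^k\rho$ has mean zero. The sequence $a(k)=a_1k^{1/2}$ satisfies (H) with $\gamma=\frac12$, and $a(n-1)^2-a(n)^2=-a_1^2$.
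\end{proof}

\subsection{Plan of the paper}

Starting from the diagonal matrix with entries $1,2,\dots$, we switch on first $a$ and then $v$. In Section~\ref{sec:2} this gives an exact formula for $\lambda_n(J)-n$ in terms of the averages of $a(k-1)^2-a(k)^2$ and of $v(k)$ with weights $x(k)^2$, where $x$ is the $n$-th eigenvector along the path.

In Section~\ref{sec:3} we show that $x$ is concentrated near $k=n$. Consequently, replacing every $a(k)$ by $a(n)$ leaves a bounded error in the eigenvalue equation. This error may exceed the spacing of the eigenvalues. The key observation, made in Section~\ref{sec:4}, is that a bounded error already forces the weights $x(k)^2$ to be almost equidistributed modulo $N$ when $a(n)$ is large. Section~\ref{sec:5} draws the conclusion:
\[
\begin{rcases}
\text{Prop.~\ref{prop:exact}}\Rightarrow\text{Prop.~\ref{prop:loc}}\\
\text{Prop.~\ref{prop:equi}}
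\end{rcases}\implies\text{Thm.~\ref{thm:main}}\implies\text{Thm.~\ref{thm:JC}}.
\]
Apart from elementary facts on Fourier series, the only result used without proof is the textbook Theorem~\ref{thm:Kato}.

\subsection{Notations}

\begin{itemize}
\item
$\N^*=\{1,2,\dots\}$. Sequences on $\N^*$, including $a$ and $v$, are extended by zero to $\Z$. Thus $l^2(\N^*)\subset l^2(\Z)$, with norm $\norm{\,\cdot\,}$ and scalar product $\av{x,y}=\sum_k\overline{x(k)}y(k)$.
\item
On sequences indexed by $\Z$ we set $(Sx)(k)=x(k-1)$, $(\Lambda x)(k)=kx(k)$, and $(g(\Lambda)x)(k)=g(k)x(k)$. The shift $S$ is unitary on $l^2(\Z)$.
\item
The constants $C$, $C_1$, $n_0$, and those implied by $\ord(\,\cdot\,)$, depend only on the sequences $a$ and $v$. The value of $C$ may change from line to line.
\end{itemize}

\section{Operators $J_{t,s}$}\label{sec:2}
\subsection{Plan of Section~\ref{sec:2}}

We join $\Lambda$ to $J$ by a path of operators with simple spectrum, and follow the $n$-th eigenvalue along it.

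\subsection{Definition of $\boldsymbol{J_{t,s}}$}\label{sec:def}

We recall a standard result; see \cite[\S V.4, \S VII.2 and Theorem VII.3.9]{Kato}.

\begin{theorem}[Rellich, Kato]\label{thm:Kato}
Let $T$ be self-adjoint and bounded from below, with compact resolvent. Let $W$ be symmetric on the domain of $T$, and $T$-bounded with relative bound zero. Then for every $r\in\R$ the operator $T+rW$ is self-adjoint on that domain and bounded from below, with compact resolvent. Moreover, it has an orthonormal basis of eigenvectors $\varphi_j(r)$, with eigenvalues $E_j(r)$, such that all $\varphi_j$ and $E_j$ are real analytic in $r$.
\end{theorem}

The off-diagonal part of $J$ is
\[
A\coloneqq Sa(\Lambda)+S^{-1}a(\Lambda-1).
\]
It maps $\Dom$ into $l^2(\N^*)$ and is symmetric. Its relative bound with respect to $\Lambda$ is zero because $a(k)/k\to0$. We define, in $l^2(\N^*)$ and with domain $\Dom$,
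\[
J_{t,s}\coloneqq\Lambda+tA+s\,v(\Lambda),\qquad
(t,s)\in\Gamma\coloneqq\bigl([0,1]\times\{0\}\bigr)\cup\bigl(\{1\}\times[0,1]\bigr).
\]
Then $\lambda_n(J_{0,0})=n$ and $J_{1,1}=J$. Theorem~\ref{thm:Kato} applies on the two segments of $\Gamma$, with
\begin{equation}\label{TW}
(T,W)=(J_{0,0},A)\qquad\text{and}\qquad(T,W)=(J_{1,0},v(\Lambda)).
\end{equation}

All eigenvalues of $J_{t,s}$ are simple. This is clear for $J_{0,0}$. At the other points of $\Gamma$ we have $ta(k)>0$ for $k\geq1$, so an eigenvector is determined by its first coordinate. Let $x_n^{t,s}\in\Dom$ be a real unit eigenvector for $\lambda_n(J_{t,s})$. It is unique up to sign. For a bounded sequence $g$ we consider the average
\[
M_n^{t,s}(g)\coloneqq\sum_kg(k)\,x_n^{t,s}(k)^2.
\]

\subsection{Main result}

We put $b(k)\coloneqq a(k-1)^2-a(k)^2$. This sequence is bounded, since by (H)
\begin{equation}\label{b}
b(k)=-\bigl(a(k-1)+a(k)\bigr)\,\delta a(k-1)=\ord(k^{2\gamma-1}).
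\end{equation}

\begin{proposition}[exact formula]\label{prop:exact}
For all $n\geq1$ and $(t,s)\in\Gamma$,
\begin{equation}\label{exact}
\lambda_n(J_{t,s})=n+\int_0^t2r\,M_n^{r,0}(b)\,\dd r+\int_0^sM_n^{1,r}(v)\,\dd r.
\end{equation}
In particular,
\begin{equation}\label{rough}
\abs{\lambda_n(J_{t,s})-n}\leq\sup\abs{b}+\sup\abs{v}.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:exact}}

\begin{stepone*}
\textsl{The Hellmann--Feynman formula.}
\end{stepone*}

Let $(T,W)$ be one of the pairs \eqref{TW}. By simplicity of the spectrum, the functions $E_j$ do not cross on $[0,1]$. We can therefore label them so that $E_n(r)=\lambda_n(T+rW)$ on this whole interval. By symmetry of $T+r'W$,
\[
\bigl(E_n(r')-E_n(r)\bigr)\av{\varphi_n(r'),\varphi_n(r)}=(r'-r)\av{\varphi_n(r'),W\varphi_n(r)}.
\]
Dividing by $r'-r$ and letting $r'\to r$ gives $E_n'(r)=\av{\varphi_n(r),W\varphi_n(r)}$. Thus
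\begin{equation}\label{HF}
\partial_t\lambda_n(J_{t,0})=\av{x_n^{t,0},Ax_n^{t,0}},\qquad
\partial_s\lambda_n(J_{1,s})=M_n^{1,s}(v).
\end{equation}

\begin{steptwo*}
\textsl{A virial identity.}
\end{steptwo*}

Let $x=x_n^{t,0}$, $\lambda=\lambda_n(J_{t,0})$, and $p(k)\coloneqq a(k)x(k)x(k+1)$. The equation
\[
(k-\lambda)x(k)+t\bigl(a(k)x(k+1)+a(k-1)x(k-1)\bigr)=0
\]
holds for every $k\in\Z$. Multiplying it by $a(k)x(k+1)-a(k-1)x(k-1)$ we get
\[
(k-\lambda)\bigl(p(k)-p(k-1)\bigr)+t\bigl(a(k)^2x(k+1)^2-a(k-1)^2x(k-1)^2\bigr)=0.
\]
We sum over $k$. Each of the four series converges absolutely, because $x\in\Dom$ and $a(k)=\ord(k^{1/2})$. Shifting indices gives $-\sum_kp(k)+t\sum_kb(k)x(k)^2=0$, that is,
\begin{equation}\label{virial}
\av{x,Ax}=2\sum_kp(k)=2t\,M_n^{t,0}(b).
\end{equation}
Inserting this in \eqref{HF} and integrating along $\Gamma$ from $(0,0)$ to $(t,s)$ proves \eqref{exact}. The bound \eqref{rough} follows from $\abs{M_n^{t,s}(g)}\leq\sup\abs{g}$.\qed

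\begin{remark*}
Step 2 evaluates on an eigenvector the commutator relations that serve in \cite[Section 3.4]{BZ17} to construct a unitary conjugation.
\end{remark*}

\section{Properties of the eigenvectors of $J_{t,s}$}\label{sec:3}
\subsection{Plan of Section~\ref{sec:3}}

We deduce two estimates of $x_n^{t,s}$ from \eqref{rough}. The proof uses the slow variation of the entries, which is expressed by Lemma~\ref{lem:slow}.

\subsection{Main result}

Let $A_n\coloneqq a(n)(S+S^{-1})$, acting on $l^2(\Z)$.

\begin{proposition}[estimates for eigenvectors]\label{prop:loc}
There exist $C$ and $n_0$ such that, for all $n\geq n_0$ and $(t,s)\in\Gamma$,
\begin{subequations}
\begin{align}
\norm{(\Lambda-n)x_n^{t,s}}&\leq Cn^\gamma,\label{loc}\\
\norm{(\Lambda-n+tA_n)x_n^{t,s}}&\leq C.\label{frozen}
\end{align}
\end{subequations}
\end{proposition}

\subsection{Estimates of the entries}

\begin{lemma}\label{lem:slow}
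For all $n\geq1$ and $k\in\Z$,
\[
\abs{a(k)-a(n)}\leq Cn^{\gamma-1}\abs{k-n},\qquad
\abs{b(k)-b(n)}\leq Cn^{-1}\abs{k-n}.
\]
\end{lemma}

\begin{proof}
Let $(g,\alpha)$ be either $(a,\gamma)$ or $(b,0)$. Then $g(k)=0$ for $k\leq0$, and for $k\geq1$ we have $\abs{g(k)}\leq Ck^\alpha$ and $\abs{\delta g(k)}\leq Ck^{\alpha-1}$. For $a$ this is part of (H). For $b$ it follows from $\gamma\leq\frac12$, from \eqref{b}, and from
\[
\delta b(k)=-2a(k)\,\delta^2a(k-1)-\bigl(\delta a(k)\bigr)^2-\bigl(\delta a(k-1)\bigr)^2=\ord(k^{2\gamma-2}).
\]
If $k\geq n/2$, then $g(k)-g(n)$ is a sum of $\abs{k-n}$ terms $\pm\delta g(j)$ with $j\geq n/2$, and each of them is $\ord(n^{\alpha-1})$. If $k<n/2$, then $\abs{g(k)-g(n)}\leq2Cn^\alpha\leq4Cn^{\alpha-1}\abs{k-n}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loc}}

Let $x=x_n^{t,s}$ and $D\coloneqq\norm{(\Lambda-n)x}$, which is finite since $x\in\Dom$. We have
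\[
A-A_n=S\bigl(a(\Lambda)-a(n)\bigr)+S^{-1}\bigl(a(\Lambda-1)-a(n)\bigr),
\]
so Lemma~\ref{lem:slow} gives $\norm{(A-A_n)x}\leq Cn^{\gamma-1}(2D+1)$. By the eigenvalue equation,
\[
f\coloneqq(\Lambda-n+tA_n)x=\bigl(\lambda_n(J_{t,s})-n-s\,v(\Lambda)\bigr)x-t(A-A_n)x.
\]
Using \eqref{rough} for the first inequality below and $\norm{A_n}\leq2a(n)$ for the second, we obtain
\[
\norm{f}\leq C_1(1+n^{\gamma-1}D),\qquad D\leq\norm{f}+2a(n).
\]
Choose $n_0$ with $C_1n_0^{\gamma-1}\leq\frac12$. For $n\geq n_0$ these inequalities give $D\leq2C_1+4a(n)$, which proves \eqref{loc}. Then $\norm{f}\leq C(1+n^{2\gamma-1})$, which proves \eqref{frozen} because $\gamma\leq\frac12$.\qed

\section{An equidistribution estimate}\label{sec:4}
\subsection{Plan of Section~\ref{sec:4}}

This section does not involve $J$. It concerns approximate solutions of the difference equation with linear diagonal and constant off-diagonal entries, known as the Wannier--Stark equation. We reduce Proposition~\ref{prop:equi} to the oscillatory integral of Lemma~\ref{lem:vdC}.

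\subsection{Main result}

\begin{proposition}[equidistribution]\label{prop:equi}
Let $\mu>0$ and $n\in\Z$. Let $x\in l^2(\Z)$ be a unit vector with $\Lambda x\in l^2(\Z)$, and put $f\coloneqq\bigl(\Lambda-n+\mu(S+S^{-1})\bigr)x$. Then, for $0<\omega<2\pi$,
\begin{equation}\label{equi}
\Bigl\lvert\sum_k\eul^{\ii\omega k}\abs{x(k)}^2\Bigr\rvert\leq\frac{30\,(1+\norm{f})}{\sqrt{\mu\sin(\omega/2)}}\,.
\end{equation}
\end{proposition}

\subsection{An oscillatory integral}

The next lemma is a case of van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. What matters for us is that it requires only one integrable derivative of the amplitude. We include the proof.

\begin{lemma}\label{lem:vdC}
If $\tau>0$ and $w$ is absolutely continuous on $[0,2\pi]$, then
\[
\Bigl\lvert\int_0^{2\pi}\eul^{-\ii\tau\cos\xi}\,w(\xi)\,\dd\xi\Bigr\rvert
\leq\frac{15}{\sqrt\tau}\Bigl(\frac1{2\pi}\int_0^{2\pi}\abs{w}\,\dd\xi+2\int_0^{2\pi}\abs{w'}\,\dd\xi\Bigr).
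\]
\end{lemma}

\begin{proof}
Let $G(\xi)\coloneqq\int_0^\xi\eul^{-\ii\tau\cos\eta}\,\dd\eta$ for $0\leq\xi\leq2\pi$, and let $\varepsilon\coloneqq\tau^{-1/2}$. The part of $[0,\xi]$ where $\abs{\sin\eta}\leq\varepsilon$ has measure at most $2\pi\varepsilon$. The rest splits into at most four intervals on which $1/\sin\eta$ is monotone, of constant sign, and at most $1/\varepsilon$ in modulus. On each of them we write $\eul^{-\ii\tau\cos\eta}=(\ii\tau\sin\eta)^{-1}\partial_\eta\eul^{-\ii\tau\cos\eta}$, and an integration by parts bounds the integral by $2/(\tau\varepsilon)$. Hence $\abs{G}\leq(2\pi+8)\tau^{-1/2}\leq15\tau^{-1/2}$. The lemma now follows from
\[
\int_0^{2\pi}G'w\,\dd\xi=G(2\pi)w(2\pi)-\int_0^{2\pi}Gw'\,\dd\xi
\]
and from $\abs{w(2\pi)}\leq\frac1{2\pi}\int_0^{2\pi}\abs{w}\,\dd\xi+\int_0^{2\pi}\abs{w'}\,\dd\xi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:equi}}

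Let $\norm{\,\cdot\,}_2$ be the norm of $L^2([0,2\pi],\frac{\dd\xi}{2\pi})$, and consider the $2\pi$-periodic functions
\[
X(\xi)\coloneqq\sum_kx(k)\,\eul^{\ii(k-n)\xi},\qquad
F(\xi)\coloneqq\sum_kf(k)\,\eul^{\ii(k-n)\xi}.
\]
Since $\Lambda x\in l^2(\Z)$, the function $X$ is absolutely continuous with $X'\in L^2$. The definition of $f$ becomes the first order equation $-\ii X'+2\mu\cos\xi\,X=F$. Using its integrating factor, we set
\[
u(\xi)\coloneqq\eul^{2\ii\mu\sin\xi}X(\xi).
\]
Then $u'=\ii\,\eul^{2\ii\mu\sin\xi}F$. Hence $\norm{u}_2=1$ and $\norm{u'}_2=\norm{f}$, however large $\mu$ is. By the Cauchy--Schwarz inequality, the function $w(\xi)\coloneqq u(\xi+\frac\omega2)\,\overline{u(\xi-\frac\omega2)}$ satisfies
\[
\int_0^{2\pi}\abs{w}\,\dd\xi\leq2\pi,\qquad\int_0^{2\pi}\abs{w'}\,\dd\xi\leq4\pi\norm{f}.
\]
Put $\tau\coloneqq4\mu\sin\frac\omega2$. Parseval's identity and $\sin(\xi+\frac\omega2)-\sin(\xi-\frac\omega2)=2\sin\frac\omega2\cos\xi$ give
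\begin{equation}\label{osc}
\sum_k\eul^{\ii\omega(k-n)}\abs{x(k)}^2
=\int_0^{2\pi}X(\xi+\tfrac\omega2)\,\overline{X(\xi-\tfrac\omega2)}\,\frac{\dd\xi}{2\pi}
=\int_0^{2\pi}\eul^{-\ii\tau\cos\xi}\,w(\xi)\,\frac{\dd\xi}{2\pi}.
\end{equation}
By Lemma~\ref{lem:vdC} the modulus of this expression is at most $\frac{15}{2\pi}\tau^{-1/2}(1+8\pi\norm{f})$, and \eqref{equi} follows.\qed

\begin{remark*}
When $f=0$, the function $w$ equals $1$ and \eqref{osc} is Neumann's addition formula for Bessel functions. For $\mu=a(n)$, the phase in \eqref{osc} is, up to translation, the principal phase of the first term of the Dyson series in \cite[Section 9.3]{BZ17}. No further terms occur here, because \eqref{osc} will be applied to the exact eigenvectors.
\end{remark*}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:5}

Let $n\geq n_0$. We estimate the two averages in \eqref{exact}, uniformly for $0\leq r\leq1$.

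\begin{stepone*}
\textsl{The average of $b$.}
\end{stepone*}

Let $x=x_n^{r,0}$. By Lemma~\ref{lem:slow}, the Cauchy--Schwarz inequality, and \eqref{loc},
\begin{equation}\label{Mb}
\abs{M_n^{r,0}(b)-b(n)}\leq\frac Cn\sum_k\abs{k-n}\,x(k)^2\leq\frac Cn\,\norm{(\Lambda-n)x}=\ord(n^{\gamma-1}).
\end{equation}

\begin{steptwo*}
\textsl{The average of $v$.}
\end{steptwo*}

By periodicity, $v(k)=\av{v}+\sum_{j=1}^{N-1}c_j\,\eul^{2\pi\ii jk/N}$ for $k\geq1$, with complex constants $c_j$. We apply Proposition~\ref{prop:equi} to $x=x_n^{1,r}$, with $\mu=a(n)$ and $\omega=2\pi j/N$. By \eqref{frozen} we have $\norm{f}\leq C$. Since $a(n)\geq c_0n^\gamma$, we get
\begin{equation}\label{Mv}
\abs{M_n^{1,r}(v)-\av{v}}\leq\sum_{j=1}^{N-1}\frac{30\,(1+C)\,\abs{c_j}}{\sqrt{a(n)\sin(\pi j/N)}}=\ord(n^{-\gamma/2}).
\end{equation}

Inserting \eqref{Mb} and \eqref{Mv} in \eqref{exact} with $t=s=1$, we find
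\[
\lambda_n(J)=n+b(n)+\av{v}+\ord(n^{\gamma-1})+\ord(n^{-\gamma/2}).
\]
This is \eqref{E}, because $b(n)=a(n-1)^2-a(n)^2$ and $\gamma-1<-\gamma/2$.\qed

\end{document}
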